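\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ct}{\mathbb{C}[[t]]}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\frac{1}{t}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Polarized quantization and the Fock module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
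Let $\cA$ be a star-product that leaves undeformed the algebra $\OO$ of first
integrals of a complex polarization. Bressler and Donin expressed the Fedosov
class of $\cA$ through the extension class of the normalizer of $\OO$ and the
Chern class of the polarization. We derive their formula directly from the
definition of the Fedosov class, by computing the curvature of a connection on
a rank one quotient of the Fock module.

The same module gives a short proof of their existence theorem, without the
assumption that the polarization is good.
\end{abstract}

\section{Introduction}

Let $M$ be a manifold of dimension $2n$ with a symplectic form $\omega_0$, and
put $\CC=C^\infty_M[[t]]$. Functions, forms and vector fields are complex
valued. By a star-product we mean an associative $\Ct$-bilinear product $\ast$
on $\CC$, given by bidifferential operators, such that $f\ast g\equiv fg$ mod
$t$ and $[f,g]\equiv t\{f,g\}$ mod $t^2$. An equivalence of star-products is an
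isomorphism $1+tB_1+\cdots$ whose coefficients are differential operators. Up
to equivalence, a star-product $\cA$ is the algebra of flat sections of a
Fedosov connection. If $\Omega$ is the Weyl curvature of that connection, then
$\theta(\cA)=\ft[\Omega]$ is the Fedosov class of $\cA$.

Let $\omega=\omega_0+t\omega_1+\cdots$ be a closed $2$-form. A
\emph{polarization} of $\omega$ is a submodule $\PP\subset T_M[[t]]$ on which
$\omega$ vanishes and which is locally the annihilator of $dx_1,\dots,dx_n$.
Here $x_i\in\CC$, and the $dx_i$ are pointwise independent at $t=0$. Setting
$t=0$ gives a polarization $P$ of $\omega_0$, and $(M,\omega,\PP)$ is called a
\emph{deformation} of $(M,\omega_0,P)$.

\begin{definition}[\cite{BD}]
Let $\OO\subset\CC$ be the sheaf of functions annihilated by $\PP$, for some
deformation $(M,\omega,\PP)$. If $\cA$ is a star-product with $a\ast b=ab$ for
all $a,b\in\OO$, then $(\cA,\OO)$ is called a \emph{polarized quantization} of
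$(M,\omega_0,P)$.
\end{definition}

We reprove both theorems of Bressler and Donin, \cite{BD}. The first concerns
existence.

\begin{thm}\label{thE}
For every deformation $(M,\omega,\PP)$ there is a star-product $\cA$ such that
$\theta(\cA)=\ft[\omega]$ and $a\ast g=ag$ for all $a\in\OO$, $g\in\CC$.
\end{thm}

Lagrangian fibrations were treated by Reshetikhin and Yakimov, \cite{RY}. In
\cite{BD} and \cite{Do} the polarization is assumed to be good, which means
that the $x_i$ extend to Darboux coordinates. The proofs there construct a
special torsion free connection and then follow a filtration through both of
Fedosov's recursions.

We instead read off the Fedosov connection from the flat connection on the
jets of $\OO$. For K\"ahler manifolds this idea is due to Chan, Leung and Li,
\cite{CLL1}, \cite{CLL2}, who build on work of Kapranov, \cite{Kap}. Wang and
Yau, \cite{WY}, extended it to nonsingular polarizations of prequantizable
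manifolds by means of a transverse Poincar\'e--Birkhoff--Witt theorem. In our
version that theorem and the prequantum bundle are replaced by a partition of
unity and one contracting homotopy, so that $\omega$ and $\PP$ may be
arbitrary.

For a polarized quantization, put $F(\cA)=\{f\in\cA;\ [f,\OO]\subset\OO\}$.
This is a Lie algebra under $\ft[\cdot,\cdot]$ and an $\OO$-module under left
star multiplication. Let $T_\OO$ be the $\OO$-module of derivations of $\OO$
with local basis $\pa/\pa x_i$. The map $f\mapsto\ft[f,\cdot]$ gives a sequence
\begin{equation}\label{ext}
0\longrightarrow\OO\longrightarrow F(\cA)\longrightarrow T_\OO
\longrightarrow 0 .
\end{equation}
By a \emph{splitting} we mean a right inverse $T_\OO\to F(\cA)$ that is
$\OO$-linear and preserves brackets. When local splittings exist, their
differences define a class $\cl(\cA,\OO)\in H^2(M,\Ct)$. The main theorem
computes this class.

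\begin{thm}\label{thF}
Suppose $(\cA,\OO)$ is any polarized quantization of $(M,\omega_0,P)$. If $P$
is strong (Definition \ref{defS}), then \eqref{ext} splits locally. Whenever
\eqref{ext} splits locally,
\begin{equation}\label{main}
\theta(\cA)=\ft\cl(\cA,\OO)-\frac12c_1(P).
\end{equation}
\end{thm}

The normalization of $c_1$ is that of \cite[Section 4.2]{BD} and is recalled in
Section \ref{secCl}. For star-products with separation of variables, the
formula goes back to Karabegov, \cite{Ka1}.

The argument of \cite{BD} first shows that polarized quantizations are locally
equivalent. It then compares $\cl$ with two classes of Deligne, \cite{De}, and
finds the remaining constant by passing to the opposite algebra. Donin,
\cite{Do}, reports a gap in that comparison. He gives another proof, as part of
a classification of polarized quantizations that rests on Hochschild cohomology
and on the existence theorem.

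Our proof of \eqref{main} uses none of these steps and is independent of
Theorem \ref{thE}. Any Fedosov connection for $\cA$ lifts to the Fock module
$V$, where its curvature is a scalar form of class
$\theta(\cA)+\frac12c_1(P)$. The module $V$ has a rank one quotient on which
$\OO$ acts by pointwise multiplication. A local splitting of \eqref{ext}
corrects the connection, without changing its curvature, so that it descends
to this quotient. The resulting connection forms differ by the cocycle of
$\ft\cl(\cA,\OO)$, and \eqref{main} follows.

The connection on $V$ and its scalar curvature were used by Karabegov,
\cite{Ka2}, to identify the Wick type Fedosov product on a K\"ahler manifold.
The half-trace by which normal and symmetric ordering differ appears in
\cite[Lemma 2.2]{BD} and, for Lagrangian subvarieties, in \cite{BGKP}. What we
add is the descent to the rank one quotient, which applies to an arbitrary pair
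$(\cA,\OO)$. Apart from elementary differential geometry, we quote only the
facts (F1) and (F2) of Section \ref{secFed}, which are needed to define
$\theta$.

Section 2 introduces the Fock module and contains the proof of Theorem
\ref{thE}. Section 3 describes the action of $\OO$ on that module and
constructs local splittings. Formula \eqref{main} is proved in Section 4, using
only Lemmas \ref{lemFock} and \ref{lemT}.

\section{The Fock module and polarized star-products}

\subsection{Notation}

Let $\La^\bullet$ be the sheaf of differential forms with coefficients in
$\CC$. Tensor products are over $\CC$, and commutators are graded. We write
$\{f,g\}=\varphi(df,dg)$. The sign is such that
$\omega_0=\sum dp_i\wedge dx_i$ gives $\{p_i,x_k\}=\delta_{ik}$.

Fix a deformation $(M,\omega,\PP)$. We call a local system
$x=(x_1,\dots,x_n)$ as in the Introduction a \emph{chart}. The $dx_i$ form a
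basis of $\PP^\perp\subset\La^1$. For $a\in\OO$ define $\pa_ia$ by
$da=\sum\pa_ia\,dx_i$. Contracting the identity
$\sum d(\pa_ia)\wedge dx_i=0$ with $\PP$ shows that $\pa_ia\in\OO$. The same
identity then shows that the $\pa_i$ commute. They form the basis of $T_\OO$
mentioned above.

Over a chart, consider the algebra $\CC[[z]]=\CC[[z_1,\dots,z_n]]$ with the
flat connection $D_0$ and the Taylor homomorphism $j:\OO\to\CC[[z]]$,
\[
D_0=d-\sum_i dx_i\frac{\pa}{\pa z_i},\qquad
j(a)=\sum_I\pa^Ia\,\frac{z^I}{I!}.
\]
Comparison of coefficients gives
\begin{equation}\label{flat}
D_0g=0\quad\Longleftrightarrow\quad g=j(a)\ \text{ for some }a\in\OO .
\end{equation}

Choose a Lagrangian subbundle $Q\subset T^*_M$ complementary to $P^\perp$. It
need not be integrable. We denote by $u_i$ a local frame of $P^\perp$ and by
$e_i$ the frame of $Q$ with $\varphi(e_i,u_k)=\delta_{ik}$, so that
$\omega_0=\sum e_i\wedge u_i$. Over a chart we take $u_i=dx_i|_{t=0}$.

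\subsection{Fedosov connections}\label{secFed}

The Weyl algebra $W$ is generated over $\CC$ by a copy of $T^*_M$, with the
relations $[u,u']=t\varphi(u,u')$. The generators have weight $1$, the
parameter $t$ has weight $2$, and $W$ is completed with respect to weight. Let
$W_k$ consist of the elements of weight at least $k$. We write $y_i,\xi_i$ for
the generators corresponding to $u_i,e_i$, so that $[\xi_i,y_k]=t\delta_{ik}$.
The form
\[
\gamma_1=\sum_i(y_i\,e_i-\xi_i\,u_i)\in\La^1\ot W
\]
is independent of the frame, and $\ft\gamma_1^2=\omega_0$.

Let $\nabla$ be a connection on $T^*_M$ preserving $\varphi$. In our frame it
acts on $W$ as $d+\ft\ad G$, where $G$ is a $1$-form with values in symmetrized
quadratic expressions in $y,\xi$. For a global $\gamma\in\La^1\ot W$ put
\begin{equation}\label{weyl}
D=\nabla+\ft\ad\gamma,\qquad \Omega=d(G+\gamma)+\ft(G+\gamma)^2 .
\end{equation}
The form $\Omega$ is globally defined and is called the \emph{Weyl curvature}.
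We call $D$ a \emph{Fedosov connection} if $\gamma\equiv\gamma_1$ mod $W_2$ and
$\Omega$ is a scalar form. Let $W_D$ be the sheaf of its flat sections, and let
$\sigma:W\to\CC$ take the constant term in symmetric ordering. We use the
following standard results; see \cite[Chapter 5]{Fe}, \cite{NT}, \cite{Xu}.

\begin{itemize}
\item[(F1)] For a Fedosov connection $D$, the map $\sigma:W_D\to\CC$ is
bijective. Its inverse $\tau$ is a differential operator in each weight, and
$\tau(f)-f$ is congruent mod $W_2$ to the generator corresponding to $df$. The
product $\sigma(\tau(f)\tau(g))$ is a star-product $\cA_D$.
\item[(F2)] Every star-product $\cA$ is equivalent to some $\cA_D$, and the
class $\theta(\cA)=\ft[\Omega]$ does not depend on the choice of $D$.
\end{itemize}

Moving a symmetrized quadratic term between $G$ and $\gamma$ changes neither
$D$ nor $\Omega$. Hence any Fedosov connection can be written using any
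$\nabla$ that preserves $\varphi$, with or without torsion. To recover the
customary form, move the whole quadratic term into $G$. The weight one part of
$\Omega$ is then $\nabla\gamma_1$, and its vanishing says that $\nabla$ is
torsion free. Scalar terms of $\gamma$ do not affect $D$ or $[\Omega]$.

\subsection{The Fock module}

Let $V\subset W$ be the closed commutative subalgebra generated by $P^\perp$.
Locally $V=\CC[[y]]$. Through the identification $V=W/WQ$ it is a left
$W$-module, on which $y_i$ acts by multiplication and $\xi_i$ acts as
$t\,\pa/\pa y_i$. This action, written $w\cdot v$, is faithful and respects
weights.

Fix a connection on $P^\perp$, say $\nabla u_k=\sum_i\Gamma_{ik}u_i$, and give
$Q$ the dual connection. From now on this is the $\nabla$ of \eqref{weyl}. It
preserves $V$. Put
\[
\rho=-\tr\big(\nabla^2|_{P^\perp}\big)=-d\tr\Gamma .
\]

\begin{lemma}\label{lemFock}
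Let $\gamma\in\La^1\ot W$, and let $D$, $\Omega$ be given by \eqref{weyl}. The
operator $\DD=t\nabla+\gamma$ on $\La\ot V$ satisfies
\[
[\DD,w]=t\,Dw\quad(w\in\La\ot W),\qquad
\DD^2=t\Big(\Omega+\frac t2\rho\Big).
\]
\end{lemma}

\begin{proof}
On $V$ we have $t\nabla=td+\sum\Gamma_{ik}\,y_i\xi_k$, whereas
\[
G=\sum\Gamma_{ik}\,\frac{y_i\xi_k+\xi_ky_i}{2}
=\sum\Gamma_{ik}\,y_i\xi_k+\frac t2\tr\Gamma .
\]
Thus $\DD=td+(G+\gamma)-\frac t2\tr\Gamma$. Both formulas follow, since
$\tr\Gamma$ is a scalar form.
\end{proof}

\subsection{Jets}

Let $\mm\subset V$ be the ideal generated by the $y_i$. Let $h$ be the odd
$V$-linear derivation of $\La\ot V$ with $h(u_i)=y_i$ and $h(e_i)=0$. It is
globally defined, and it maps $\PP^\perp$ isomorphically onto
$\bigoplus\CC y_i$, because it does so mod $t$.

\begin{lemma}\label{lemJ}
The algebras $\CC[[z]]$ of the various charts can be identified with $V$ in
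such a way that $D_0$ and $j$ are globally defined and $z_i\equiv h(dx_i)$
mod $\mm^2$.
\end{lemma}

\begin{proof}
For two charts $x$, $x'$, the substitution $z'_i\mapsto j(x'_i)-x'_i$ is a
homomorphism $\CC[[z']]\to\CC[[z]]$. It preserves constant terms, and it
intertwines the connections, as one checks on the $z'_i$. By \eqref{flat} it
sends $j'(a)$ to $j(a)$. Since $\CC$ and $j(\OO)$ generate $\CC[[z]]$
topologically, these substitutions satisfy the cocycle condition. They glue the
$\CC[[z]]$ into a sheaf of algebras $J$, on which $D_0$ and $j$ are defined.

The $z_i$ generate an ideal $\nn\subset J$, and $z_i\mapsto dx_i$ identifies
$\nn/\nn^2$ with $\PP^\perp$. A partition of unity gives a $\CC$-linear right
inverse $\iota:\PP^\perp\to\nn$. The map $h(\mu)\mapsto\iota(\mu)$,
$\mu\in\PP^\perp$, extends to the required isomorphism of algebras $V\to J$.
\end{proof}

We use this identification until the end of Section 2.

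\begin{lemma}\label{lemH}
There is a global $\psi\in\La^1\ot V$ such that $D_0\psi=\omega$ and
$\psi\equiv\sum y_ie_i$ mod $W_2$.
\end{lemma}

\begin{proof}
Let $K\subset\La\ot V$ be the ideal generated by $\mm$ and $\PP^\perp$, that
is, locally, by the $z_i$ and $dx_i$. It is stable under $D_0$ and $h$. It
contains $\omega$, because $\omega$ vanishes on $\PP$. The derivation
$\Delta=D_0h+hD_0$ commutes with $D_0$ and satisfies
\[
\Delta z_i\equiv-z_i \mod\mm^2,\qquad
\Delta\,dx_i\equiv-dx_i,\quad \Delta e_i\equiv0,\quad
\Delta f\equiv0\mod\mm
\]
for $f\in\CC$. On the graded algebra associated with the $\mm$-adic filtration,
$\Delta$ therefore multiplies a monomial in $z,dx,e$ by minus the number of its
factors $z$ and $dx$. On $K$ this number is positive. By completeness, $\Delta$
is bijective on $K$.

Put $\kappa=\Delta^{-1}\omega\in K$ and $\psi=h\kappa$. From $d\omega=0$ we get
$D_0\kappa=0$, so $D_0\psi=\Delta\kappa=\omega$. Finally,
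$\omega\equiv\sum e_i\wedge dx_i$ mod $t$. Hence
$\kappa\equiv-\sum e_i\wedge u_i$ mod $(t,\mm)$, and
$\psi\equiv\sum y_ie_i$ mod $(t,\mm^2)$.
\end{proof}

\subsection{Construction of the star-product}

\begin{proof}[Proof of Theorem \ref{thE}]
Both $D_0$ and $\nabla$ act on $V$ by continuous derivations extending $d$, so
\[
D_0=\nabla+\sum_i r_i\frac{\pa}{\pa y_i},\qquad r_i\in\La^1\ot V .
\]
By Lemma \ref{lemJ}, $r_i\equiv-u_i$ mod $(t,\mm)$. The expressions
$\sum r_i\xi_i$ and $\dv r=\sum\pa r_i/\pa y_i$ are independent of the frame.
We claim that
\begin{equation}\label{div}
D_0(\dv r)=\rho .
\end{equation}
Indeed, write $D_0=d+\sum R_i\,\pa/\pa y_i$, so that $\dv R=\dv r+\tr\Gamma$.
Apply $\pa/\pa y_i$ to the equation $D_0R_i=D_0^2y_i=0$ and sum over $i$. This
gives
\[
D_0(\dv R)+\sum_{i,k}\frac{\pa R_k}{\pa y_i}\wedge\frac{\pa R_i}{\pa y_k}=0 .
\]
The double sum vanishes by skew-symmetry, which proves \eqref{div}.

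Now set
\[
\gamma=\sum_i r_i\xi_i+\psi+\frac t2\dv r .
\]
Then $\gamma\equiv\gamma_1$ mod $W_2$ and $\DD=tD_0+\psi+\frac t2\dv r$. Since
$V$ is commutative,
\[
\DD^2=t\,D_0\Big(\psi+\frac t2\dv r\Big)=t\Big(\omega+\frac t2\rho\Big).
\]
As $V$ is faithful, Lemma \ref{lemFock} gives $\Omega=\omega$. So $D$ is a
Fedosov connection, and $\theta(\cA_D)=\ft[\omega]$.

For $w\in W$ put $\chi(w)=(w\cdot1)|_{y=0}$. The map $\chi$ is $\CC$-linear,
respects weights, and agrees with $\sigma$ mod $t$. Hence
$\chi\tau=1+tB_1+\cdots$ with differential operators $B_k$. Thus
$\chi:W_D\to\CC$ is bijective and carries the product of $W_D$ to a
star-product $\cA$ equivalent to $\cA_D$.

Let $a\in\OO$. The element $j(a)\in V\subset W$ commutes with $\DD$, so it lies
in $W_D$ by Lemma \ref{lemFock}. It acts on $V$ as multiplication by a series
with constant term $a$. Therefore $\chi(j(a))=a$ and $\chi(j(a)w)=a\chi(w)$ for
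all $w\in W_D$. This says that $a\ast g=ag$.
\end{proof}

\section{Local structure of a polarized quantization}

\subsection{The Taylor formula}

From now on $(\cA,\OO)$ is an arbitrary polarized quantization. By (F1) and
(F2) there are a Fedosov connection $D$ and an isomorphism of algebras
\[
\cA\to W_D,\qquad f\mapsto\hat f,
\]
namely an equivalence followed by $\tau$. Over a chart put
$X_i=\hat x_i-x_i\in W$. These elements commute with each other, and
\begin{equation}\label{X}
X_i\equiv y_i\mod W_2,\qquad DX_i=-dx_i .
\end{equation}
In particular, $g(X)\in W$ is defined for every $g\in\CC[[z]]$.

\begin{lemma}\label{lemT}
a) The map $\CC[[z]]\to V$, $g\mapsto g(X)\cdot1$, is bijective.

b) For $a\in\OO$ one has $\hat a=j(a)(X)=\sum_I\pa^Ia\,X^I/I!$.
\end{lemma}

\begin{proof}
a) Give $z_i$ weight $1$. Both sides are complete, and by \eqref{X} the
associated graded map is the isomorphism $g(z)\mapsto g(y)$.

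b) Let $a=q(x)$ be a polynomial with coefficients in $\Ct$. The product on
$\OO$ is undeformed, so $\hat a=q(\hat x)=q(x+X)$, which is the claim.

In general, the value of either side at a point $m$, taken mod $W_k$, depends
only on a jet of $a$ at $m$ of some finite order $l$. All derivatives of $a$ of
order at most $l$ are linear combinations of the $\pa^Ia$, $|I|\le l$, with
coefficients independent of $a$. So $a$ has the same $l$-jet at $m$ as the
polynomial $\sum_{|I|\le l}\pa^Ia(m)\,(x-x(m))^I/I!$, for which the claim is
known.
\end{proof}

\subsection{Splittings for strong polarizations}

This subsection only shows that $\cl(\cA,\OO)$ is defined under the hypothesis
made in \cite{BD}. The proof of Proposition \ref{propS} follows the plan of
\cite[Section 3]{BD}.

\begin{lemma}\label{lemC}
The map $f\mapsto\ft[f,\cdot]$ sends $F(\cA)$ to $T_\OO$ and has kernel $\OO$.
More precisely, let $f\in\cA$ and suppose that $[f,x_i]=tb_i$ with $b_i\in\OO$.
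Then $[f,a]=t\sum b_i\pa_ia$ for all $a\in\OO$. If all $b_i$ vanish, then
$f\in\OO$.
\end{lemma}

\begin{proof}
The elements $[\hat f,X_i]=t\hat b_i$ commute with all $X_k$. So the formula
for $[f,a]$ follows from Lemma \ref{lemT} b) and the Leibniz rule.

Let all $b_i$ vanish, and write $\hat f\cdot1=g(X)\cdot1$. The element
$\hat f-g(X)$ commutes with the $X_i$ and kills $1$. By Lemma \ref{lemT} a) it
kills $V$, so $\hat f=g(X)$. Now $0=D\hat f=(D_0g)(X)$ by \eqref{X}. Hence
$g=j(a)$ for some $a\in\OO$, and $f=a$.
\end{proof}

\begin{definition}\label{defS}
The polarization $P$ is \emph{strong} if every point has arbitrarily small
neighborhoods $U$ for which the complex $\Gamma(U,\bigwedge^\bullet P^*)$ of
forms along $P$ is exact in positive degrees.
\end{definition}

\begin{propn}\label{propS}
If $P$ is strong, then \eqref{ext} splits locally.
\end{propn}

\begin{proof}
Take $U$ as in the definition, inside a chart. At $t=0$ the vector fields
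$\{\cdot,x_k\}$ form a commuting frame of $P$. Let $L_1,\dots,L_n$ be commuting
$\Ct$-linear operators on $\CC(U)$ that reduce to this frame mod $t$. Then
\begin{equation}\label{solve}
\text{the system $L_kf=g_k$ is solvable whenever $L_ig_k=L_kg_i$ for all $i,k$.}
\end{equation}
Indeed, exactness in degree one gives a solution $f_0$ mod $t$. The functions
$(g_k-L_kf_0)/t$ satisfy the same condition, and we repeat.

Applying \eqref{solve} to $L_k=\ft[\cdot,x_k]$, we find $q_i$ with
$[q_i,x_k]=t\delta_{ik}$. By Lemma \ref{lemC}, $[q_i,a]=t\pa_ia$ for
$a\in\OO$. The Jacobi identity shows that $b_{ik}=\ft[q_i,q_k]$ commutes with
$x_1,\dots,x_n$, so $b_{ik}\in\OO$. It also shows that
$b=\sum_{i<k}b_{ik}\,dx_i\wedge dx_k$ is closed. After passing to a smaller $U$
of the same kind, we may write $b=d\eta$.

Next let $L_k$ be the Hamiltonian vector fields of the $x_k$ with respect to
$\omega$. They form a commuting frame of $\PP$, and $d\eta(L_i,L_k)=0$. By
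\eqref{solve} there is $f$ with $L_kf=\eta(L_k)$. Replacing $\eta$ by
$\eta-df$, we get $\eta=\sum\eta_i\,dx_i$. Contracting
$b=\sum d\eta_i\wedge dx_i$ with $\PP$ gives $\eta_i\in\OO$, and then
$b_{ik}=\pa_i\eta_k-\pa_k\eta_i$.

The elements $p_i=q_i-\eta_i$ thus satisfy $[p_i,a]=t\pa_ia$ and
$[p_i,p_k]=0$. Hence $\sum a_i\pa_i\mapsto\sum a_i\ast p_i$ is a splitting.
\end{proof}

\section{The formula for the Fedosov class}

\subsection{The classes $\cl(\cA,\OO)$ and $c_1(P)$}\label{secCl}

A \v Cech cocycle of closed $1$-forms $c_{\alpha\beta}$ on a covering
$\{U_\alpha\}$ can be written as
$c_{\alpha\beta}=\lambda_\alpha-\lambda_\beta$ with
$\lambda_\alpha\in\La^1(U_\alpha)$. Its class in $H^2(M,\Ct)$ is that of the
global form $d\lambda_\alpha$, for any such choice of the $\lambda_\alpha$.

Let $s_\alpha$ be splittings of \eqref{ext} over charts $U_\alpha$ that cover
$M$. The difference $s_\alpha-s_\beta:T_\OO\to\OO$ is $\OO$-linear, so it is a
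$1$-form,
\[
c_{\alpha\beta}=\sum_i(s_\alpha-s_\beta)(\pa_i)\,dx_i .
\]
This form is closed because both splittings preserve brackets. By definition,
$\cl(\cA,\OO)$ is the class of this cocycle.

The Chern class of a line bundle is normalized by applying the same rule to the
differences $\nabla_\alpha-\nabla_\beta$ of local flat connections. Taking
$\lambda_\alpha=\nabla_\alpha-\nabla$ for a global connection $\nabla$, we get
$c_1=-[\nabla^2]$. This is $2\pi\sqrt{-1}$ times the integral Chern class.
Since $\omega_0$ identifies $P$ with $P^\perp$, we have
\begin{equation}\label{c1}
c_1(P)=c_1(\det P^\perp)=[\rho].
\end{equation}

\subsection{A rank one quotient of the Fock module}

\begin{lemma}\label{lemE}
There is a unique $\CC$-linear map of sheaves $\eps:V\to\CC$ such that
\[
\eps(1)=1,\qquad \eps(\hat a\cdot v)=a\,\eps(v)\quad(a\in\OO,\ v\in V).
\]
Over a chart its kernel is $\sum X_i\cdot V$.
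\end{lemma}

\begin{proof}
Over a chart, $V=\CC\oplus\sum X_i\cdot V$ by Lemma \ref{lemT} a). The
conditions force $\eps$ to be the projection onto $\CC$, and this projection
satisfies them by Lemma \ref{lemT} b). By uniqueness, the local maps agree on
overlaps.
\end{proof}

We extend $\eps$ to a map $\La\ot V\to\La$.

\subsection{Curvature of the quotient}

\begin{proof}[Proof of Theorem \ref{thF}]
The first assertion is Proposition \ref{propS}. For the second, let $\DD$ be
the operator attached to $D$ by Lemma \ref{lemFock}. On $U_\alpha$ put
\[
p_i=s_\alpha(\pa_i),\qquad S_\alpha=\sum_i\hat p_i\,dx_i,\qquad
\DD_\alpha=\DD+S_\alpha .
\]
Since $s_\alpha$ is a splitting, $[p_i,p_k]=0$ and $[p_i,x_k]=t\delta_{ik}$.

The $\hat p_i$ are flat and commute, so $[\DD,S_\alpha]=t\,DS_\alpha=0$ and
$S_\alpha^2=0$. Hence
\[
\DD_\alpha^2=\DD^2=t\Big(\Omega+\frac t2\rho\Big).
\]
Moreover, by \eqref{X},
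\[
[\DD_\alpha,X_k]=t\,DX_k+[S_\alpha,X_k]=-t\,dx_k+t\,dx_k=0 .
\]
So $\DD_\alpha$ preserves the kernel of $\eps$ and induces an operator on
$\La$. By the Leibniz rule this operator is $td+\lambda_\alpha$, where
$\lambda_\alpha=\eps(\DD_\alpha1)$. Its square is $t\,d\lambda_\alpha$, and
therefore
\begin{equation}\label{dl}
d\lambda_\alpha=\Omega+\frac t2\rho .
\end{equation}

It remains to compare the forms $\lambda_\alpha$. Define $\ell:\cA\to\CC$ by
$\ell(f)=\eps(\hat f\cdot1)$. By Lemma \ref{lemE}, $\ell(a\ast f)=a\,\ell(f)$
and $\ell(a)=a$ for $a\in\OO$. We have
\[
\lambda_\alpha=\eps(\DD1)+\sum_i\ell\big(s_\alpha(\pa_i)\big)\,dx_i .
\]
The first term is globally defined. The second can be computed in any chart,
because $\ell\circ s_\alpha:T_\OO\to\CC$ is $\OO$-linear. Using one chart for
both $\alpha$ and $\beta$, we obtain on $U_\alpha\cap U_\beta$
\begin{equation}\label{ll}
\lambda_\alpha-\lambda_\beta
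=\sum_i\ell\big((s_\alpha-s_\beta)(\pa_i)\big)\,dx_i=c_{\alpha\beta}.
\end{equation}
Equations \eqref{dl} and \eqref{ll} say that
$\cl(\cA,\OO)=[\Omega]+\frac t2[\rho]$. Since $[\Omega]=t\,\theta(\cA)$ and
$[\rho]=c_1(P)$ by \eqref{c1}, this is \eqref{main}.
\end{proof}

\begin{thebibliography}{BGKP}

\bibitem[BGKP]{BGKP} V. Baranovsky, V. Ginzburg, D. Kaledin, J. Pecharich,
\emph{Quantization of line bundles on Lagrangian subvarieties},
arXiv:1403.3493.

\bibitem[BD]{BD} P. Bressler, J. Donin, \emph{Polarized deformation
quantization}, arXiv:math/0007186.

\bibitem[CLL1]{CLL1} K. Chan, N. C. Leung, Q. Li, \emph{Kapranov's $L_\infty$
structures, Fedosov's star products, and one-loop exact BV quantizations on
K\"ahler manifolds}, arXiv:2008.07057.

\bibitem[CLL2]{CLL2} K. Chan, N. C. Leung, Q. Li, \emph{Bargmann--Fock sheaves
on K\"ahler manifolds}, arXiv:2008.11496.

\bibitem[De]{De} P. Deligne, \emph{D\'eformations de l'alg\`ebre des fonctions
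d'une vari\'et\'e symplectique: comparaison entre Fedosov et De Wilde,
Lecomte}, Selecta Math. (N.S.) \textbf{1} (1995), 667--697.

\bibitem[Do]{Do} J. Donin, \emph{Classification of polarized deformation
quantizations}, arXiv:math/0205211.

\bibitem[Fe]{Fe} B. Fedosov, \emph{Deformation Quantization and Index Theory},
Akademie Verlag, Berlin, 1996.

\bibitem[Kap]{Kap} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah
classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem[Ka1]{Ka1} A. Karabegov, \emph{Cohomological classification of
deformation quantizations with separation of variables}, Lett. Math. Phys.
\textbf{43} (1998), 347--357.

\bibitem[Ka2]{Ka2} A. Karabegov, \emph{On Fedosov's approach to deformation
quantization with separation of variables}, arXiv:math/9903031.

\bibitem[NT]{NT} R. Nest, B. Tsygan, \emph{Algebraic index theorem for
families}, Adv. Math. \textbf{113} (1995), 151--205.

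\bibitem[RY]{RY} N. Reshetikhin, M. Yakimov, \emph{Deformation quantization of
Lagrangian fiber bundles}, arXiv:math/9907164.

\bibitem[WY]{WY} D. Wang, Y. Yau, \emph{Quantization in polarization via
transverse Poincar\'e--Birkhoff--Witt theorem}, arXiv:2512.15060.

\bibitem[Xu]{Xu} P. Xu, \emph{Fedosov $*$-products and quantum momentum maps},
Comm. Math. Phys. \textbf{197} (1998), 167--197.

\end{thebibliography}

\end{document}
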